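\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Vanishing amplitudes at the Beraha numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves a conjecture of Salas and Sokal on the chromatic polynomials of square-lattice strips. For a strip of width $L$, with free or cylindrical boundary conditions, the Hankel determinant which detects the zeros of the transfer-matrix amplitudes vanishes at each of the Beraha numbers $B_2,\ldots,B_{L+1}$. We show more precisely that this determinant is a positive integer, times a perfect square, times a product of powers of the minimal polynomials of these numbers. The exponents are the dimensions of the symmetric parts of the trace radical of the Temperley--Lieb algebra, and for free boundary conditions we compute them in closed form. We also show that the eigenvalue lost at $B_{L+1}$ is $(-1)^L$, as observed by Jacobsen and Salas, and we extend the vanishing theorem to arbitrary periodic planar strips.
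\end{abstract}

\maketitle

\section{Introduction}

In a series of papers beginning in 2001 (see \cite{SS}, \cite{JS}, \cite{JSS}), Salas, Sokal and Jacobsen computed the chromatic polynomials of long lattice strips, and found in them the Beraha numbers
$$B_k=4\cos^2(\pi/k),\qquad k=2,3,\ldots$$
Let $P_n(q)$ be the chromatic polynomial of the square-lattice strip with $n$ rows of $L$ vertices. Each row is either a path with $L\geq 2$ ({\em free} boundary conditions) or a cycle with $L\geq3$ ({\em cylindrical} boundary conditions). The transfer matrix of the strip has a size $M$ which depends on $L$ and on the boundary conditions (see section \ref{sec:main}). It gives an expansion
\begin{equation}\label{expansion}
P_n(q)=\sum_{i=1}^M \alpha_i(q)\,\lambda_i(q)^{n-1}.
\end{equation}
By the theorem of Beraha, Kahane and Weiss \cite{BKW}, the isolated limit points of the chromatic roots occur where the {\em amplitude} $\alpha_i$ of the dominant eigenvalue vanishes. The zeros of the amplitudes are located by means of the Hankel matrix
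\begin{equation}\label{hankel}
D(q)=\big(P_{i+j-1}(q)\big)_{i,j=1}^M,\qquad
\det D=\prod_i\alpha_i\,\prod_{i<j}(\lambda_i-\lambda_j)^2 .
\end{equation}
On the basis of computations for small widths, Salas and Sokal conjectured \cite[Conjecture 7.1]{SS} that for every $L$, and for both boundary conditions,
\begin{equation}\label{conjecture}
\det D(B_k)=0,\qquad k=2,\ldots,L+1.
\end{equation}

Our aim is to prove this conjecture. We deduce it from a factorization
\begin{equation}\label{factorization}
\det D(q)\;=\;c\,K(q)^2\,\prod_{k=2}^{L+1}p_k(q)^{e_k},\qquad e_k\geq 1,
\end{equation}
where $c$ is an explicit positive integer, $K\in{\mathbb Z}[q]$, and $p_k$ is the minimal polynomial of $B_k$. For example, the free strips of widths $3$ and $6$ give, respectively,
$$q^2(q-1)^2(q-2)$$
and
$$c\,K(q)^2\,q^{13}(q-1)^{13}(q-2)^{12}(q^2-3q+1)^8(q-3)^3(q^3-5q^2+6q-1).$$
The exponent $e_k$ counts eigenvalues which drop out of (\ref{expansion}) at $q=B_k$. For fixed $k$ and large $L$, these are all but an exponentially small fraction of the $M$ eigenvalues.

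The idea that the Beraha numbers enter through representation theory at roots of unity goes back to Saleur \cite{S}; see also \cite{JSa} for amplitude zeros in strips which are periodic in the long direction. The bilinear form we work with is Tutte's matrix of chromatic joins \cite{T}, whose relation to the Temperley--Lieb algebra is developed in \cite{CJ}. We use the formula for its determinant in the form given in \cite{DGG}. We also use the observation of Fendley and Krushkal \cite{FK} that a Jones--Wenzl projector provides a linear relation among chromatic polynomials at each $B_k$.

These results concern the space of all noncrossing partitions of a row. The matrix in (\ref{expansion}) acts on a much smaller space, obtained by requiring the row to be properly colored and then passing to the invariants of its symmetry group. Two further steps are therefore needed. We show that a relation survives both reductions, which gives (\ref{conjecture}). We also show that the order of vanishing of the reduced determinant equals the number of surviving relations, which gives (\ref{factorization}).

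Salas and Sokal also conjecture that $\det D(B_k)\neq0$ for $k>L+1$. Formula (\ref{factorization}) shows that these numbers are nonnegative, and reduces that conjecture to $K(B_k)\neq0$. We do not prove any nonvanishing statement for $K$ at general width, and we do not decide when the vanishing amplitude belongs to the dominant eigenvalue.

Section \ref{sec:TL} relates noncrossing partitions to the Temperley--Lieb algebra and proves two lemmas about the radical. Section \ref{sec:main} constructs the transfer matrix and establishes (\ref{factorization}). The exponents are computed in section \ref{sec:exponents}. Section \ref{sec:other} treats other planar strips, including the triangular lattice.

\section{Noncrossing partitions and the Temperley--Lieb algebra}\label{sec:TL}

We first define the space on which transfer matrices act, and then recall the facts about the Temperley--Lieb algebra that are needed to analyze it at $q=B_k$.

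\subsection{The space of partitions}
Write $|\pi|$ for the number of blocks of a set partition $\pi$, and $\pi\vee\sigma$ for the join in the lattice of all set partitions. The partition into singletons is called {\em discrete}.

\begin{defi}
For $m\geq1$, let $V_m$ be the free ${\mathbb Z}[q]$-module on the noncrossing partitions of $\{1,\ldots,m\}$, with the symmetric bilinear form
$$\langle\pi,\sigma\rangle=q^{|\pi\vee\sigma|}.$$
Let $G_m(q)$ be the matrix of this form. Specializing $q$ to a real number gives a real vector space $V_m(q)$. Its {\em radical} is the kernel of $G_m(q)$.
\end{defi}

There are two families of operators on $V_m$. The operator $J_i$ merges the blocks containing $i$ and $i+1$, with indices taken modulo $m$. The operator $X_i$ removes $i$ from its block and makes it a singleton; if $i$ is already a singleton, it multiplies by $q$.

Suppose $q$ is a positive integer. Associate to $\pi$ the indicator function of the colorings $x\in\{1,\ldots,q\}^m$ which are constant on its blocks. The form becomes the usual inner product of functions, $J_i$ becomes multiplication by $\delta(x_i,x_{i+1})$, and $X_i$ becomes summation over $x_i$. Polynomial identities can be checked at positive integers, so $J_i$ and $X_i$ are self-adjoint on $V_m$. The $J_i$ are commuting idempotents, and the $X_i$ commute with each other.

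\subsection{The Temperley--Lieb algebra}\label{TLfacts}
The real algebra $TL_m(d)$ has as a basis the crossingless matchings of $m$ top and $m$ bottom points of a rectangle. Diagrams are multiplied by stacking, and a closed loop counts as a factor $d$. We normalize the cup-cap generators so that
$$E_i^2=dE_i,\qquad E_iE_{i\pm1}E_i=E_i,\qquad E_iE_j=E_jE_i\quad(|i-j|>1).$$
Let $a\mapsto\bar a$ be the reflection exchanging top and bottom. Let ${\rm Tr}(a)$ be $d$ raised to the number of loops in the closure of a diagram $a$, and put $\langle a,b\rangle={\rm Tr}(a\bar b)$. Define polynomials in $d$ by $[0]=0$, $[1]=1$, $[h+1]=d\,[h]-[h-1]$. Thus $[h]=\sin h\theta/\sin\theta$ when $d=2\cos\theta$.

We use the following three known results.

\smallskip
(a) \cite{DGG} Put $c_h=\binom{2m}{m-h}-\binom{2m}{m-h-1}$, so that $c_0$ is the Catalan number and $c_h=0$ for $h>m$. The determinant of the form in the diagram basis is
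$$\prod_{h=1}^m[h+1]^{\,c_h-c_{h+1}}.$$

(b) \cite{J}, \cite{GHJ} Let $d=2\cos(\pi/k)$ with $k\geq3$. The quotient of $TL_m(d)$ by the radical of the form is a direct sum of real matrix algebras, indexed by $0\leq h\leq k-2$, on which $a\mapsto\bar a$ acts by transposition. The size of the $h$-th matrix algebra is the number of walks of length $m$ from $0$ to $h$ on the path with vertices $0,1,\ldots,k-2$.

\smallskip
(c) If $[1],\ldots,[m]$ are nonzero, the Jones--Wenzl projector $f_m\in TL_m(d)$ is defined \cite{W}. It satisfies $f_mE_i=0$ for all $i$, and ${\rm Tr}(f_m)=[m+1]$. It is given by $f_1=1$ and the recursion \cite{FKh}, \cite{M}
\begin{equation}\label{JW}
f_m=f_{m-1}\Big(1+\sum_{i=1}^{m-1}(-1)^{m-i}\,\frac{[i]}{[m]}\,E_{m-1}E_{m-2}\cdots E_i\Big).
\end{equation}

\subsection{The radical at the Beraha numbers}
Thicken the blocks of a noncrossing partition $\pi$ to disjoint disks. Their boundaries form a crossingless matching $\widehat\pi$ of $2m$ points. We regard it as a diagram in $TL_m(d)$, with the first $m$ points on top. The correspondence $\pi\mapsto\widehat\pi$ is a bijection.

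Gluing the thickenings of $\pi$ and $\sigma$ gives a planar surface with $|\pi\vee\sigma|$ components and Euler characteristic $|\pi|+|\sigma|-m$. It therefore has $2|\pi\vee\sigma|-|\pi|-|\sigma|+m$ boundary circles. Consequently, for $d>0$ the map
\begin{equation}\label{Phi}
\Phi\colon V_m(d^2)\longrightarrow TL_m(d),\qquad \Phi(\pi)=d^{\,|\pi|-m/2}\,\widehat\pi,
\end{equation}
is a linear isomorphism preserving the forms. It carries the reflection $i\mapsto m+1-i$ of partitions to the involution $a\mapsto\bar a$.

\begin{lem}\label{order}
Let $\nu_k$ be the dimension of the radical of $V_m(B_k)$. Then
$$\det G_m(q)=\prod_{k=2}^{m+1}p_k(q)^{\nu_k},$$
and $\nu_{m+1}=1$.
\end{lem}

\begin{proof}
By the symmetry of the Narayana numbers, the average of $|\pi|$ is $(m+1)/2$. Hence (a) and (\ref{Phi}) give
\begin{equation}\label{detG}
\det G_m(d^2)=d^{\,c_0}\prod_{h=1}^m[h+1]^{\,c_h-c_{h+1}}.
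\end{equation}
The polynomial $[h+1]$ is monic, with simple roots $2\cos(\pi j/(h+1))$, $1\leq j\leq h$. So $\det G_m$ is monic, and each of its roots is a Galois conjugate of some $B_k$ with $2\leq k\leq m+1$. It remains to find its order at $B_k$.

Put $o_k=\sum_{r\geq1}(c_{rk-1}-c_{rk})$. By the reflection principle, the number of walks of length $2m$ from $0$ to $0$ on the path $0,\ldots,k-2$ is
\begin{equation}\label{walks}
\sum_{r\in{\mathbb Z}}\left[\binom{2m}{m+rk}-\binom{2m}{m+rk+1}\right]=c_0-o_k.
\end{equation}
Indeed, a term with $r\geq0$ equals $c_{rk}$, and a term with $r<0$ equals $-c_{|r|k-1}$.

For $k\geq3$, formula (\ref{detG}) shows that the order at $B_k$ is $o_k$. By (b), the number (\ref{walks}) is the rank of $G_m(B_k)$. Thus $o_k=\nu_k$.

For $k=2$ there are no such walks, so $o_2=c_0$. Then (\ref{detG}) has order $2c_0$ at $d=0$, that is, order $c_0$ at $q=0$. This equals $\nu_2$, since $G_m(0)=0$.

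Finally, $\nu_{m+1}=o_{m+1}=c_m=1$.
\end{proof}

The next lemma supplies the relation which survives symmetrization. Its first step, the absence of cancellation in (\ref{JW}), is known; compare \cite{FKh}, \cite{M}. We include the argument because it is needed at a root of unity.

\begin{lem}\label{discrete}
Let $k\geq2$. The radical of $V_{k-1}(B_k)$ is spanned by a vector all of whose coefficients are nonzero. For every $m\geq k-1$, the radical of $V_m(B_k)$ contains a vector in which the discrete partition has nonzero coefficient.
\end{lem}

\begin{proof}
For $k=2$ the form is zero and both statements are clear. Let $k\geq3$ and $d=2\cos(\pi/k)$. Then $[1],\ldots,[k-1]$ are positive and $[k]=0$. By (c), the projector $f_{k-1}$ annihilates every diagram other than the identity and has trace zero, so it lies in the radical.

Iterating (\ref{JW}) writes $f_{k-1}$ as a sum of words in the $E_i$, where a word of length $\ell$ has a nonzero coefficient of sign $(-1)^\ell$. No such word contains a closed loop. To see this, observe that the only top arc of $E_{j-1}\cdots E_i$ joins the points $j-1$ and $j$. When a diagram from $TL_{j-1}$ is placed above it, the point $j$ continues straight to the boundary.

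The assignment $E_i\mapsto-E_i$ defines an isomorphism $TL_{k-1}(d)\to TL_{k-1}(-d)$. Two loop-free words representing the same diagram are equal in both algebras, so their lengths have the same parity. Thus no cancellation occurs. Moreover, every diagram does occur: its Jones normal form \cite{J} is a product of descending strings with increasing initial indices, and so it is one of our words. Therefore $w=\Phi^{-1}(f_{k-1})$ has only nonzero coefficients. It spans the radical by lemma \ref{order}.

Now let $w^+\in V_m(B_k)$ be obtained by adding the singletons $\{k\},\ldots,\{m\}$ to every partition in $w$. Given a noncrossing partition $\sigma$ of $\{1,\ldots,m\}$, let $\sigma'$ be its restriction to $\{1,\ldots,k-1\}$, and let $b$ be the number of its blocks disjoint from that set. Then
$$\langle w^+,\sigma\rangle=q^b\langle w,\sigma'\rangle=0,$$
so $w^+$ is the required vector.
\end{proof}

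\section{The Salas--Sokal conjecture}\label{sec:main}

In this section we apply the two lemmas to the square lattice. We begin by describing the transfer matrix of \cite{SS} in terms of $V_L$.

\subsection{The transfer matrix}
Label the edge $\{i,i+1\}$ of a row by $i$. The edge set ${\mathcal E}$ of the row is $\{1,\ldots,L-1\}$ in the free case and $\{1,\ldots,L\}$ in the cylindrical case. Let ${\mathcal G}$ be the symmetry group of the row, of order $2$ or $2L$ respectively. It acts on $V_L$ by isometries. Put
$$H=\prod_{i\in{\mathcal E}}(1-J_i),\qquad W=\prod_{i=1}^L(X_i-1),\qquad T=HWH.$$
These operators are self-adjoint and commute with ${\mathcal G}$, and $H^2=H$. Let $u$ be the image of the discrete partition under $H$.

For a positive integer $q$, the operator $H$ multiplies a function by the indicator of the proper colorings of the row. Also, $(Wf)(y)$ is the sum of $f(x)$ over the $x$ with $x_i\neq y_i$ for all $i$. Hence $(T^{n-1}u)(y)$ counts the proper colorings of the strip with last row $y$, and
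\begin{equation}\label{Pn}
P_n(q)=\langle u,T^{n-1}u\rangle
\end{equation}
as polynomials in $q$.

\begin{defi}
A noncrossing partition is {\em reduced} if no block contains both ends of an edge of the row. Let $M$ be the number of ${\mathcal G}$-orbits of reduced partitions. The {\em symmetric sector} $S\subset V_L$ consists of the ${\mathcal G}$-invariant vectors in the image of $H$.
\end{defi}

If $\pi$ is not reduced, then $H\pi=0$. If $\pi$ is reduced, then $H\pi-\pi$ is an integer combination of non-reduced partitions with fewer blocks than $\pi$. It follows that the vectors
$$b_O=\sum_{\pi\in O}H\pi,$$
where $O$ runs over the orbits of reduced partitions, form a ${\mathbb Z}[q]$-basis of $S$. The module $S$ contains $u$ and is preserved by $T$. The restriction of $T$ to $S$ is the $M\times M$ transfer matrix in (\ref{expansion}).

\subsection{The factorization}
Let $\Gamma(q)=(\langle b_O,b_{O'}\rangle)$ be the matrix of the form on $S$. Let $Z_k\subset S(B_k)$ be the kernel of $\Gamma(B_k)$, and put $e_k=\dim Z_k$.

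\begin{theorem}\label{main}
For square-lattice strips of width $L$ with free or cylindrical boundary conditions,
$$\det D(q)=c\,K(q)^2\prod_{k=2}^{L+1}p_k(q)^{e_k}.$$
Here $c$ is the product of the cardinalities of the orbits $O$, and $K\in{\mathbb Z}[q]$ is the determinant of $u,Tu,\ldots,T^{M-1}u$ in the basis $(b_O)$. Moreover, $e_k\geq1$ for $2\leq k\leq L+1$, and $e_{L+1}=1$. In particular, $\det D$ vanishes at $B_2,\ldots,B_{L+1}$.
\end{theorem}

\begin{proof}
Since $T$ is self-adjoint, (\ref{Pn}) gives $P_{i+j-1}=\langle T^{i-1}u,T^{j-1}u\rangle$. Therefore
$$\det D=K^2\det\Gamma,$$
and we have to compute $\det\Gamma$.

Consider the operator
$$\Pi=\frac1{\#{\mathcal G}}\sum_{g\in{\mathcal G}}gH.$$
It is a self-adjoint idempotent. Its matrix has rational entries independent of $q$, and the $b_O$ form a basis of its image. Complete them by a rational basis of its kernel. In this basis the form on $V_L$ has a block-diagonal matrix $\Gamma\oplus\Gamma'$. Thus $\det\Gamma\cdot\det\Gamma'$ is a nonzero constant multiple of $\det G_L$.

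The determinant of a polynomial matrix vanishes at a point to order at least the nullity of the matrix there. Apply this to $\Gamma$ and to $\Gamma'$ at $B_k$. The two nullities add up to $\nu_k$. By lemma \ref{order}, so do the two orders. Hence both inequalities are equalities. As $\det\Gamma$ has rational coefficients and divides $\det G_L$ in ${\mathbb Q}[q]$, we obtain
\begin{equation}\label{Gamma}
\det\Gamma(q)=c\prod_{k=2}^{L+1}p_k(q)^{e_k}
\end{equation}
for a nonzero constant $c$.

To find $c$, note that $|\pi\vee\sigma|\leq(|\pi|+|\sigma|)/2$, with equality only for $\pi=\sigma$. Rescale $b_O$ by $q^{-|\pi|/2}$, where $\pi\in O$. As $q\to\infty$, the matrix of the form on the rescaled vectors tends to the diagonal matrix with entries $\#O$. So $c=\prod_O\#O$.

Finally, let $2\leq k\leq L+1$, and let $w^+\in V_L(B_k)$ be the vector given by lemma \ref{discrete}. Since $\Pi$ is self-adjoint, $\Pi w^+$ lies in the radical, and hence in $Z_k$. No partition $J_i\pi$ is discrete, and ${\mathcal G}$ permutes the partitions while fixing the discrete one. Therefore $\Pi$ does not change the coefficient of the discrete partition. So $\Pi w^+\neq0$ and $e_k\geq1$. For $k=L+1$ we also have $e_k\leq\nu_k=1$.
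\end{proof}

For example, take the free strip of width $3$. The reduced partitions are the discrete one and $\{\{1,3\},\{2\}\}$. Denoting the corresponding basis vectors by $u$ and $b$, one finds
$$\Gamma=q(q-1)\begin{pmatrix}q-1&1\\1&1\end{pmatrix},\qquad Tu=(q-2)(q^2-3q+4)\,u+b.$$
Thus $K=1$ and $\det D=q^2(q-1)^2(q-2)$. At $q=3$ this reads $12\cdot246-54^2=36$.

The proof also identifies the eigenvalues which are lost.

\begin{cor}\label{lost}
The subspace $Z_k$ is invariant under $T(B_k)$, and the sequence $P_n(B_k)$ satisfies a linear recurrence of order $M-e_k$. If an eigenvalue of $T$ on $S(B_k)$ is simple and occurs on $Z_k$, then its amplitude vanishes at $B_k$. On the line $Z_{L+1}$, the operator $T$ acts by $(-1)^L$.
\end{cor}

\begin{proof}
A self-adjoint operator preserves the kernel of the form. The functional $\langle u,\cdot\rangle$ vanishes on $Z_k$, so (\ref{Pn}) may be computed in $S(B_k)/Z_k$. The Cayley--Hamilton theorem then gives the recurrence. The amplitude of a simple eigenvalue is $\langle u,Eu\rangle$, where $E$ is its spectral projection, and this is zero when the image of $E$ lies in $Z_k$.

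At $q=B_{L+1}$, the vector $w$ of lemma \ref{discrete} spans the radical of $V_L(q)$, and hence also $Z_{L+1}$. The vectors $J_iw$ and $X_iw$ lie in the radical, so they are multiples of $w$. However, $J_iw$ does not involve the discrete partition, and $X_iw$ does not involve the partition with one block. Both are therefore zero. This gives $Hw=w$ and $Ww=(-1)^Lw$.
\end{proof}

{\bf Remarks.} 1. The eigenvalue $(-1)^L$ was observed for small widths in \cite{JS}.

2. The largest root of $p_k$ is $B_k$. Theorem \ref{main} therefore shows that $\det D(q)\geq0$ for all real $q>B_{L+1}$, with equality exactly when $K(q)=0$.

\section{The exponents}\label{sec:exponents}

Fix $k\geq2$. Let $A$ be the adjacency matrix of the path with vertices $0,\ldots,k-2$. Let $\delta$ be the indicator vector of the vertex $0$, and let ${\bf 1}$ be the vector with all entries equal to one.

\begin{theorem}\label{exponents}
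For free boundary conditions, $e_k=M-\frac12(r+s)$, where
$$r=\delta^{\sf T}A^2(A^2-I)^{L-1}\delta$$
and
$$s=\begin{cases}{\bf 1}^{\sf T}A\,(A^2-I)^{(L-1)/2}\,\delta,&L\ \text{odd},\\[2pt]
{\bf 1}^{\sf T}A\,(A-I)(A^2-I)^{(L-2)/2}\,\delta,&L\ \text{even}.\end{cases}$$
\end{theorem}

\begin{proof}
For $k=2$ both $A$ and the form vanish, so assume $k\geq3$. Let $\overline V_m$ be the quotient of $V_m(B_k)$ by its radical, and let $\rho$ denote the reflection. Transposition has trace $a$ on the space of $a\times a$ matrices. Hence (b) and (\ref{Phi}) give
$$r_m:=\dim\overline V_m=\delta^{\sf T}A^{2m}\delta,\qquad
s_m:=\tr\big(\rho\,|\,\overline V_m\big)={\bf 1}^{\sf T}A^m\delta.$$
Since $S(B_k)$ is an orthogonal summand of $V_L(B_k)$, its image in $\overline V_L$ has dimension $M-e_k$. This dimension is the trace of the idempotent $\Pi=\frac12(1+\rho)H$ on $\overline V_L$. It suffices to show that $\tr H=r$ and $\tr(\rho H)=s$ on this space.

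For $F\subset{\mathcal E}$ put $J_F=\prod_{i\in F}J_i$, so that $H=\sum_F(-1)^{\#F}J_F$. Contracting the edges of $F$ identifies the image of the self-adjoint idempotent $J_F$ isometrically with $V_{L-\#F}$. Therefore
$$\tr H=\sum_F(-1)^{\#F}\,r_{L-\#F}=r.$$
When $F$ is symmetric, this identification respects the reflections. So for arbitrary $F$,
$$\tr(\rho J_F)=\tr(J_F\,\rho\,J_F)=\tr(\rho\,J_{F\cup\rho F})=s_{L-\#(F\cup\rho F)}.$$
Now the sum $\sum_F(-1)^{\#F}x^{-\#(F\cup\rho F)}$ factors over the orbits of $\rho$ on ${\mathcal E}$. An orbit of two edges contributes $1-2x^{-2}+x^{-2}=1-x^{-2}$. The middle edge, present when $L$ is even, contributes $1-x^{-1}$. Multiplying by $x^L$ and replacing each $x^m$ by $s_m$ gives $\tr(\rho H)=s$.
\end{proof}

The first exponents for free strips are as follows.
$$\begin{array}{c|c|ccccccc}
L&M&e_2&e_3&e_4&e_5&e_6&e_7&e_8\\ \hline
3&2&2&2&1\\
4&3&3&3&2&1\\
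5&7&7&7&6&3&1\\
6&13&13&13&12&8&3&1\\
7&32&32&32&31&23&12&4&1
\end{array}$$

\begin{cor}
For both boundary conditions, $e_2=e_3=M$, and for $k\geq4$,
$$M-e_k\leq(B_k-1)^{L-1}.$$
In particular, for fixed $k$ the ratio $e_k/M$ tends to $1$ exponentially fast as $L\to\infty$.
\end{cor}

\begin{proof}
In either case $S$ lies in the image of the operator $H$ for the free row, so $M-e_k\leq r$. For $k=2,3$ we have $A=0$ and $A^2=I$ respectively, so $r=0$. For $k\geq4$ the vector $A\delta$ has norm one, and the symmetric matrix $A^2-I$ has norm $B_k-1<3$. This gives the bound. On the other hand, the reduced partitions are counted by Motzkin numbers in the free case and by Riordan numbers in the cylindrical case \cite{SS}, so $M=3^{L+o(L)}$.
\end{proof}

\section{Other planar strips}\label{sec:other}

The proof of (\ref{Gamma}), and of the inequality $e_k\geq1$, involves only a single row. It applies without change when ${\mathcal G}$ is replaced by any subgroup of the symmetry group of the row. This makes it possible to vary the lattice.

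\begin{defi}
A {\em layer} is a finite graph drawn without crossings in a rectangle (in the free case) or an annulus (in the cylindrical case), with $L$ marked vertices on the bottom boundary and $L$ on the top. The associated strip consists of $n$ rows, with a copy of the layer inserted between each pair of consecutive rows.
\end{defi}

Let ${\mathcal G}$ be any group of symmetries of the row which, acting in the same way on the top and the bottom, extend to automorphisms of the layer. The trivial group is always allowed. Define $M$, $S$, $\Gamma$ and $e_k$ using this group, and let $D$ be the $M\times M$ Hankel matrix of the chromatic polynomials of the strips.

\begin{theorem}\label{general}
For every layer, $\det D(q)$ is divisible by $\prod_{k=2}^{L+1}p_k(q)^{e_k}$. In particular, it vanishes at $B_2,\ldots,B_{L+1}$.
\end{theorem}

\begin{proof}
Let $\pi$ be a noncrossing partition and $F$ a set of edges of the layer. Take the spanning subgraph with edge set $F$, and identify its bottom vertices according to $\pi$. The components of the resulting graph induce a partition $\tau(F,\pi)$ of the top vertices, which is noncrossing by planarity. Let $\kappa(F,\pi)$ be the number of components which miss the top. Define
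$$W\pi=\sum_F(-1)^{\#F}q^{\kappa(F,\pi)}\,\tau(F,\pi),\qquad T=HWH.$$
For a positive integer $q$, inclusion-exclusion shows that $(Wf)(y)$ is the sum of $f(x)$ over the proper colorings of the layer with top colors $y$, where $x$ denotes the bottom colors. So (\ref{Pn}) holds. The same description shows that the operator $T'$ defined by the layer turned upside down is adjoint to $T$.

Both $T$ and $T'$ preserve $S$, and
$$P_{i+j-1}=\langle (T')^{i-1}u,\;T^{j-1}u\rangle.$$
Therefore $\det D=K'K\det\Gamma$ with $K,K'\in{\mathbb Z}[q]$. Now apply (\ref{Gamma}) and the inequality $e_k\geq1$.
\end{proof}

Taking the triangular lattice and the trivial group proves the free-boundary case of \cite[Conjecture 7.1]{JSS}. Theorem \ref{general} also applies to triangular cylinders, with $D$ formed from a full symmetric sector. If some amplitudes vanish identically in $q$ and are discarded before $D$ is formed, our argument does not show that a further amplitude vanishes at $B_k$. We therefore make no claim about the periodic cases of that conjecture.

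\begin{thebibliography}{BKW}

\bibitem[BKW]{BKW} S. Beraha, J. Kahane and N. J. Weiss, {\em Limits of chromatic zeros of some families of maps}, J. Combin. Theory Ser. B 28 (1980), 52--65.

\bibitem[CJ]{CJ} S. Cautis and D. M. Jackson, {\em The matrix of chromatic joins and the Temperley--Lieb algebra}, J. Combin. Theory Ser. B 89 (2003), 109--155.

\bibitem[DGG]{DGG} P. Di Francesco, O. Golinelli and E. Guitter, {\em Meanders and the Temperley--Lieb algebra}, Comm. Math. Phys. 186 (1997), 1--59.

\bibitem[FK]{FK} P. Fendley and V. Krushkal, {\em Tutte chromatic identities from the Temperley--Lieb algebra}, Geom. Topol. 13 (2009), 709--741.

\bibitem[FKh]{FKh} I. B. Frenkel and M. G. Khovanov, {\em Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$}, Duke Math. J. 87 (1997), 409--480.

\bibitem[GHJ]{GHJ} F. M. Goodman, P. de la Harpe and V. F. R. Jones, {\em Coxeter graphs and towers of algebras}, MSRI Publications 14, Springer, 1989.

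\bibitem[JS]{JS} J. L. Jacobsen and J. Salas, {\em Transfer matrices and partition-function zeros for antiferromagnetic Potts models II. Extended results for square-lattice chromatic polynomial}, J. Stat. Phys. 104 (2001), 701--723. arXiv:cond-mat/0011456.

\bibitem[JSS]{JSS} J. L. Jacobsen, J. Salas and A. D. Sokal, {\em Transfer matrices and partition-function zeros for antiferromagnetic Potts models III. Triangular-lattice chromatic polynomial}, J. Stat. Phys. 112 (2003), 921--1017. arXiv:cond-mat/0204587.

\bibitem[JSa]{JSa} J. L. Jacobsen and H. Saleur, {\em Boundary chromatic polynomial}, J. Stat. Phys. 132 (2008), 707--719.

\bibitem[J]{J} V. F. R. Jones, {\em Index for subfactors}, Invent. Math. 72 (1983), 1--25.

\bibitem[M]{M} S. Morrison, {\em A formula for the Jones--Wenzl projections}, arXiv:1503.00384.

\bibitem[SS]{SS} J. Salas and A. D. Sokal, {\em Transfer matrices and partition-function zeros for antiferromagnetic Potts models I. General theory and square-lattice chromatic polynomial}, J. Stat. Phys. 104 (2001), 609--699. arXiv:cond-mat/0004330.

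\bibitem[S]{S} H. Saleur, {\em Zeroes of chromatic polynomials: a new approach to Beraha conjecture using quantum groups}, Comm. Math. Phys. 132 (1990), 657--679.

\bibitem[T]{T} W. T. Tutte, {\em The matrix of chromatic joins}, J. Combin. Theory Ser. B 57 (1993), 269--288.

\bibitem[W]{W} H. Wenzl, {\em On sequences of projections}, C. R. Math. Rep. Acad. Sci. Canada 9 (1987), 5--9.

\end{thebibliography}

\end{document}
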